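\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Engel}{\operatorname{\mathfrak{Engel}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\qi}{{\mathbf{i}}}
\newcommand{\qj}{{\mathbf{j}}}
\newcommand{\qk}{{\mathbf{k}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Prolongations up to Engel homotopy, via the belt trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58A30.}
\keywords{Engel structure, $h$--principle, Cartan prolongation, Lorentz prolongation}

\begin{abstract}
Del Pino proved that formally homotopic families of Cartan or Lorentz prolongations are Engel homotopic if their turning numbers are at least $6$. Casals, del Pino, and Presas later removed the bound using their $h$--principle for loose Engel structures. This note gives a short direct proof, valid for all turning numbers and all parameter spaces. The Engel homotopy is given by formulas, and one estimate suffices to check it.
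\end{abstract}

\maketitle

\section{Introduction. Why another proof?}

An \textsl{Engel structure} is a $2$--plane field in a $4$--manifold that grows as fast as possible under Lie brackets. It determines a complete flag in the tangent bundle, and one would like to know how much of the structure this formal datum remembers. Vogel \cite{Vo} constructed Engel structures on all parallelisable $4$--manifolds, and every formal class was realised in \cite{CPPP}. Uniqueness up to homotopy holds within the \textsl{loose} class \cite{CPP} and within the \textsl{overtwisted} class \cite{PV}.

Both uniqueness results were preceded by the main theorem of \cite{dP}, which deals with the \textsl{Cartan} and \textsl{Lorentz prolongations} on a circle bundle over a $3$--manifold: two families of them, with turning numbers at least $6$, are Engel homotopic whenever they are formally homotopic. The proof there views a plane field tangent to the fibres as a family of spherical curves. It uses Eliashberg's theorem \cite{El} to fix the sign of their curvature, the Hirsch--Smale theorem to obtain a homotopy through immersions, and the methods of Little \cite{Li} and Saldanha \cite{Sal15} to create loops and spread them along the curves, working inductively over a carefully chosen covering. In \cite[Corollary 4]{CPP} the theorem is extended to all turning numbers, for compact parameter spaces. It is deduced from the $h$--principle for loose families, which combines the same manipulation of loops with a reduction to local models and an extension argument.

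The proof in this note needs none of these tools. After normalisation, a prolongation is described by a frame $F$ that spins at a constant rate $k$ along the fibre direction $T$. If $Z$ is lifted from the base, then $F$ spins at rate $k\lambda$ along $\lambda T+Z$, up to a bounded error. Any frame that spins fast enough defines an Engel structure (Lemma \ref{lem:fast}). The key point (Proposition \ref{prop:belt}) is that the spinning can be supplied by a gauge transformation coming from the base instead. We can therefore bring $\lambda$ from infinity down to zero while the frame keeps spinning fast. Once $\lambda=0$, the frame $F$ only contributes to the error, so it is free to follow the formal homotopy.

Section \ref{sec:preliminaries} fixes notation, Section \ref{sec:spinning} contains the two statements just mentioned, and Section \ref{sec:Engel} proves the classification, Theorem \ref{thm:main}.

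Several ideas are borrowed. The criterion in Subsection \ref{ssec:flags} is the convexity criterion of \cite{CPPP}. The push--off in Step I and the use of quaternions in Step II follow \cite{dP}. Tilting the line field away from the fibres is an idea from \cite{CPP}. Lemma \ref{lem:fast} is Saldanha's ``telephone wire'' estimate \cite[Lemma 5.1]{Sal04}, carried out along a flow. Formula (\ref{eq:belt}) is the classical belt trick; a similar product of two rotations appears in \cite[Section 4]{Sal04}. Our contribution is Proposition \ref{prop:belt} and the way it is used in Steps III to V.

\section{Preliminaries} \label{sec:preliminaries}

Maps between manifolds are smooth, and spaces of maps and distributions carry the $C^\infty$--topology. A \textsl{family} is a continuous map from a topological space $K$ into such a space. The plane field $\langle Y,V\rangle$ is oriented by the ordered pair $(Y,V)$.

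\subsection{Engel structures and their flags} \label{ssec:flags}

A $2$--plane field $\SD$ in a $4$--manifold $M$ is \textsl{Engel} if $\SE=[\SD,\SD]$ has rank $3$ everywhere and $[\SE,\SE]=TM$. We write $\Engel(M)$ for the space of these. The condition $[\SW,\SE]\subset\SE$ singles out a line field $\SW\subset\SE$, which lies in $\SD$. A \textsl{formal Engel structure} is any complete flag $\SW\subset\SD\subset\SE\subset TM$ together with isomorphisms $\det(\SD)\cong\SE/\SD$ and $\det(\SE/\SW)\cong TM/\SE$; for an Engel structure they are given by the bracket. Of a formal homotopy we will only use the underlying homotopy of unoriented flags.

The following criterion is immediate from the definitions:
\begin{itemize}
\item[($*$)] If the vector fields $Y$, $V$, $[Y,V]$, $[Y,[Y,V]]$ are pointwise independent, then $\langle Y,V\rangle$ is Engel, $\SE=\langle Y,V,[Y,V]\rangle$, and $Y$ is nowhere tangent to $\SW$.
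\end{itemize}

\subsection{A framing of the circle bundle} \label{ssec:framing}

Let $N$ be a closed orientable $3$--manifold, which we may take to be connected. Let $\pi: M=N(c)\to N$ be the principal circle bundle with Euler class $c$. We denote the action by $\rho_\theta$, $\theta\in\R/2\pi\Z$, and its generator by $T$.

Parallelise $N$ and lift the three vector fields using a connection. Together with $T$, the lifts form a $\rho$--invariant framing of $M$. We identify it with the basis $1,\qi,\qj,\qk$ of the quaternions, with $T=1$. Vector fields are then maps $V:M\to\HH=\R\oplus\R^3$, and $d\pi$ identifies $\R^3$ with the tangent spaces of $N$. We regard $\SO(3)\subset\SO(4)$ as the stabiliser of $1\in\HH$, and we write $\partial_Y$ for the componentwise derivative along $Y$. By invariance, $[T,V]=\partial_TV$.

Write $Z$ both for the vector field $\qi$ and for its projection to $N$, and set
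\[ Y_\lambda=\lambda T+Z=\lambda+\qi, \qquad \lambda\in\R. \]
Since $T$ and $Z$ commute, the orbits of $Y_\lambda$ are the curves $m(t)=\rho_{\lambda t}(z(t))$, with $z(t)$ an orbit of $Z$ in $M$. Moreover,
\begin{equation} \label{eq:bracket}
[Y_\lambda,V]=\partial_{Y_\lambda}V+\Gamma V,
\end{equation}
where $\Gamma:M\to\operatorname{End}_\R(\HH)$ is defined on constant fields $q$ by $\Gamma q=[Z,q]$. The map $\Gamma$ is $\rho$--invariant, so neither $\Gamma$ nor $\partial_{Y_\lambda}\Gamma=\partial_Z\Gamma$ depends on $\lambda$.

\subsection{Prolongations} \label{ssec:prolongations}

An oriented plane field containing $T$ has the form $\langle T,X\rangle$, with $X:M\to\R^3\setminus\{0\}$ unique up to a positive factor. It is an \textsl{oriented Cartan prolongation} if $X$ maps each fibre $\pi^{-1}(p)$, as a smooth covering, onto the circle of rays in $\xi_p$, for some contact structure $\xi$ on $N$. It is a \textsl{Lorentz prolongation} if the same holds with $\xi_p$ replaced by one half of the light cone of a metric $g$ of signature $(+,+,-)$. Both kinds are Engel, and the number of sheets is the \textsl{turning number}.

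Let primes denote $\partial_T$. In the Lorentz case, differentiating $g(X,X)=0$ twice gives
\begin{equation} \label{eq:cone}
\ker g(X,\cdot)=\langle X,X'\rangle, \qquad g(X,X'')=-g(X',X')<0.
\end{equation}
In particular $\det(X,X',X'')\neq0$. This determinant changes sign with $X$, so every family of Lorentz prolongations can be oriented, continuously in the parameter, by asking it to be positive. A family of oriented Cartan prolongations comes with such an orientation by definition.

\section{Spinning frames} \label{sec:spinning}

Let $R_w(\theta)\in\SO(3)$ be the rotation of angle $\theta$ around the unit vector $w$. We set
\[ R(\theta)=R_{\qk}(\theta), \qquad v=\qi+\qk. \]

\begin{definition}
A path $G$ in $\SO(3)$ is \emph{$C$--slow} if $|\dot G|\leq C$ and $|\ddot G|\leq C^2$ at all times, in the operator norm.
\end{definition}

By the Leibniz rule, the product of a $C_1$--slow path and a $C_2$--slow path is $(C_1+C_2)$--slow.

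\subsection{Changing the rate of spin}

Along a flow without fixed points, any rate of rotation can be converted into any other, with an error that is independent of both rates.

\begin{proposition} \label{prop:belt}
Let $Z$ be a nowhere vanishing vector field on a closed manifold $N$ of any dimension. There are a constant $C_0\geq1$ and maps $Q_{\mu,a}:N\to\SO(3)$, depending smoothly on $(\mu,a)\in\R^2$, such that $Q_{a,a}=\Id$ and the path
\[ t\longmapsto R(\mu t)\,Q_{\mu,a}(p(t))\,R(-at) \]
is $C_0$--slow for all $\mu$, all $a$, and every orbit $p(t)$ of $Z$.
\end{proposition}

\begin{proof}
Fix a path of unit vectors $w(\tau)$, $\tau\in[0,1]$, equal to $-\qk$ near $0$ and to $\qk$ near $1$. Define
\begin{equation} \label{eq:belt}
H(\sigma,\tau)=R_{w(\tau)}(\sigma/2)\,R(\sigma/2), \qquad \sigma\in\R.
\end{equation}
Then $H=\Id$ if $\sigma=0$ or $\tau$ is near $0$, and $H=R(\sigma)$ if $\tau$ is near $1$. Since $H$ is periodic in $\sigma$, its first two $\tau$--derivatives are bounded independently of $\sigma$.

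Cover $N$ by the interiors of flowboxes $B_l\cong\D^{\dim N-1}\times[0,\delta_l]$, $l=1,\dots,r$, with coordinates $(y,\tau)$ in which $Z=\partial_\tau$. They may overlap in any way. Take a partition of unity $\chi_1,\dots,\chi_r$, with $\chi_l$ supported in the interior of $B_l$. The functions
\[ \omega_l=\mu+(a-\mu)(\chi_1+\dots+\chi_l) \]
go from $\omega_0=\mu$ to $\omega_r=a$, changing in one flowbox at a time. In $B_l$ we set
\[ \theta^-(y,\tau)=\int_0^\tau\omega_{l-1}(y,s)\,ds, \qquad \theta^+(y,\tau)=\int_0^\tau\omega_l(y,s)\,ds, \qquad \sigma(y)=(\theta^--\theta^+)(y,\delta_l), \]
\[ Q_l=R(-\theta^-)\,H(\sigma(y),\tau/\delta_l)\,R(\theta^+). \]
Near the bottom and the sides of $B_l$ we have $\theta^-=\theta^+$ and $H=\Id$. Near the top we have $\theta^--\theta^+=\sigma$ and $H=R(\sigma)$. Hence $Q_l=\Id$ in a fixed neighbourhood of $\partial B_l$, and we extend it to $N$ by the identity. Let $Q_{\mu,a}=Q_1\cdots Q_r$. If $\mu=a$, all factors are the identity.

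Given an orbit $p(t)$, write $\Theta_l(t)=\int_0^t\omega_l(p(s))\,ds$. As $\Theta_0=\mu t$ and $\Theta_r=at$, the path in the statement is the product $S_1\cdots S_r$, where
\[ S_l(t)=R(\Theta_{l-1}(t))\,Q_l(p(t))\,R(-\Theta_l(t)). \]
While $p(t)$ is outside $B_l$ or near its boundary, $Q_l=\Id$ and $\omega_{l-1}=\omega_l$, so $S_l$ is locally constant. While $p(t)$ crosses $B_l$, the coordinate $y$ and the differences $\Theta_{l-1}-\theta^-$ and $\Theta_l-\theta^+$ stay constant, so
\[ S_l(t)=R(\alpha)\,H\big(\sigma(y),(t-t_0)/\delta_l\big)\,R(\beta) \]
for some constants $\alpha$, $\beta$, $t_0$. Therefore $S_l$ is $C_l$--slow, for a constant $C_l\geq1$ that depends only on $w$ and $\delta_l$. Take $C_0=C_1+\dots+C_r$.
\end{proof}

\subsection{Fast frames yield Engel structures}

We return to the circle bundle $M$. Given $\lambda\in\R$ and $P:M\to\SO(3)$, we use the quaternionic product to define the oriented plane field
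\[ \SD(\lambda,P)=\big\langle\,\lambda+\qi,\ (\lambda+\qi)(Pv)\,\big\rangle. \]

\begin{lemma} \label{lem:fast}
There is a constant $A\geq1$, depending only on the framing of $M$, with the following property. Let $\lambda\in\R$, $C\geq1$, and $a\geq AC$. If $P(m(t))R(-at)$ is $C$--slow for every orbit $m(t)$ of $Y_\lambda$, then $\SD(\lambda,P)$ is Engel.
\end{lemma}

\begin{proof}
Write $Y=Y_\lambda$, $u=Y/|Y|$, and $V=u\,(Pv)$; note that $u$ is a constant unit quaternion. Along an orbit, $P=G(t)R(at)$ with $G$ a $C$--slow path. The first two derivatives of $R(at)v$ are $aR(at)\qj$ and $-a^2R(at)\qi$. For $1\leq C\leq a$, the Leibniz rule and Equation (\ref{eq:bracket}) give
\begin{align*}
[Y,V] &= \dot V+\Gamma V = a\,u\,(P\qj)+O(C), \\
[Y,[Y,V]] &= \ddot V+2\Gamma\dot V+(\partial_Z\Gamma+\Gamma^2)V = -a^2\,u\,(P\qi)+O(aC),
\end{align*}
where the implied constants depend only on $\max|\Gamma|$ and $\max|\partial_Z\Gamma|$. The inverse of the isometry $q\mapsto u\,(Pq)$ of $\HH$ thus takes
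\[ u,\quad V,\quad a^{-1}[Y,V],\quad a^{-2}[Y,[Y,V]] \]
to within $O(C/a)$ of the fixed basis $1$, $\qi+\qk$, $\qj$, $-\qi$. If $a/C$ is large enough, these four vectors are independent and ($*$) applies.
\end{proof}

\section{The classification of prolongations} \label{sec:Engel}

\subsection{A warm--up: Vogel's theorem}

Although it is not needed below, the simplest use of Section \ref{sec:spinning} is worth recording. For $\lambda=0$, Equation (\ref{eq:bracket}) and the proof of Lemma \ref{lem:fast} make no reference to the fibration, so they hold on any closed $4$--manifold $M$ with a framing $1,\qi,\qj,\qk$. Apply Proposition \ref{prop:belt} to the vector field $\qi$ on $M$ itself. Then $\SD(0,Q_{0,a})$ is Engel for $a\geq AC_0$. This recovers the existence theorem of \cite{Vo} for closed manifolds.

\subsection{Statement of the theorem}

\begin{theorem} \label{thm:main}
Let $K$ be a topological space, for instance a CW--complex. Suppose that each of $\phi_0,\phi_1:K\to\Engel(N(c))$ is a family of oriented Cartan prolongations or a family of Lorentz prolongations, with arbitrary turning numbers. Then an Engel homotopy from $\phi_0$ to $\phi_1$ exists if and only if a formal homotopy does. When it exists, it can be chosen to carry any given orientation of $\phi_0$ to any given orientation of $\phi_1$.
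\end{theorem}

\subsection{Proof of the theorem}

An Engel homotopy is in particular a formal one. For the converse, fix orientations of both families. All the Engel homotopies below are homotopies of oriented plane fields.

\subsubsection{Step I. Round cones, traversed at constant speed}

Say that $F:M\to\SO(3)$ has \textsl{weight} $k\in\Z$ if $F\circ\rho_\theta=F\,R(k\theta)$. We claim that each $\phi_i$ is Engel homotopic to $\langle T,F_iv\rangle$, where $F_i$ is a family of maps of non--zero weight.

We first write each prolongation as $\langle T,X\rangle$ with
\[ X=e+hn, \]
where $h$ is a function, $e,n:M\to\R^3$ are orthonormal, and $n'=0$. For such a pair, $e'=\omega\,n\times e$ for some function $\omega$. Keeping $e$ and $n$ fixed, let $\Delta(h)=\det(X,X',X'')$. The only entries involving $h$ are the $n$--components $h,h',h''$, so $\Delta$ is linear in $h$. One computes $\Delta(1)=\omega^3$.
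\begin{itemize}
\item In the Cartan case take $e=X/|X|$, $n=e\times e'/|e'|$, and $h=0$. Then $\omega>0$ and $\Delta(h)=0$.
\item In the Lorentz case let $n$ be the fibre average of $X/|X|$, scaled to unit length. It lies strictly inside the half cone, so $g(X,n)<0$. In particular $X$ is never parallel to $n$, and it can be rescaled to have the form $e+hn$. By Equation (\ref{eq:cone}), $X''$ and $n$ lie strictly on the same side of $\langle X,X'\rangle$. Hence $\Delta(h)$ and $\det(X,X',n)=\omega$ are non--zero and have the same sign.
\end{itemize}
In both cases $\Delta((1-s)h+s)\neq0$ for $s\in(0,1]$. By ($*$), this interpolation is an Engel homotopy. It ends at $X=e+n=Ev$, where $E\in\SO(3)$ has columns $e$, $n\times e$, $n$.

The fibre average $k$ of $\omega$ is the winding number of $e$ around $n$. It is therefore an integer with the sign of $\omega$, and it is locally constant on $K$. Let $b$ be the function with zero fibre averages that solves $b'=k-\omega$. The frame $E\,R(sb)$, $s\in[0,1]$, turns around $n$ with angular speed $(1-s)\omega+sk\neq0$, so $\langle T,E\,R(sb)v\rangle$ is Engel. The final frame $E\,R(b)$ has weight $k$. All these constructions are determined by the oriented plane field and depend continuously on it, which proves the claim.

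\subsubsection{Step II. From flags to frames}

We claim that $F_0$ and $F_1$ are homotopic as families of maps $M\to\SO(3)$, with no condition on weights along the way.

If $F$ has weight $k\neq0$, then $(Fv)'=kF\qj$ and $(Fv)''=-k^2F\qi$. By ($*$), the Engel structure $\langle T,Fv\rangle$ has $\SE=\langle T,Fv,F\qj\rangle$ and $\SW=\langle Fv+fT\rangle$ for some function $f$. Scaling $f$ to zero deforms its flag to $F\mathfrak{f}$, where $\mathfrak{f}$ is the constant flag
\[ \langle v\rangle\subset\langle 1,v\rangle\subset\langle 1,v,\qj\rangle\subset\HH. \]
The formal homotopy and Step I thus provide a homotopy from $F_0\mathfrak{f}$ to $F_1\mathfrak{f}$.

The map $B\mapsto B\mathfrak{f}$ is a finite covering of the manifold of complete flags by $\SO(4)$. Lifting, we obtain a homotopy in $\SO(4)$ from $F_0$ to $F_1\eta$, where $\eta$ is a locally constant map from $K\times M$ to the finite stabiliser of $\mathfrak{f}$. Since $\SO(4)$ is connected, we can continue it to $F_1$. Finally, we compose with the retraction $\SO(4)\to\SO(3)$ that sends $B$ to $q\mapsto B(1)^{-1}B(q)$. This yields the desired homotopy $F_s$, $s\in[0,1]$.

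\subsubsection{Step III. Tilting the fibre direction}

Apply Proposition \ref{prop:belt} to $(N,Z)$ and pull the maps $Q_{\mu,a}$ back to $M$. For $x\in K$ set
\[ C(x)=C_0+\max_{[0,1]\times M}\Big(|\partial_ZF_s(x)|+|\partial_Z^2F_s(x)|^{1/2}\Big), \qquad a(x)=A\,C(x), \]
with $A$ as in Lemma \ref{lem:fast}. These functions are continuous because $[0,1]\times M$ is compact. The formulas that follow are then continuous in $x$, which we drop from the notation. By construction, $F_s(z(t))$ is $(C-C_0)$--slow for every $s$ and every orbit $z(t)$ of $Z$.

Let $F$ be $F_0$ or $F_1$, and let $k$ be its weight. For any $\mu\in\R$, along an orbit $m(t)=\rho_{\mu t/k}(z(t))$ of $Y_{\mu/k}$ we have
\begin{equation} \label{eq:spin}
F(m(t))=F(z(t))\,R(\mu t).
\end{equation}
Lemma \ref{lem:fast}, applied with rate $\mu$, shows that $\SD(\mu/k,F)$ is Engel for all $\mu\geq a$. Put $\varepsilon=k/\mu$. Multiplying both generators by $\varepsilon$ preserves the orientation, whatever the sign of $k$, so
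\[ \SD(\mu/k,F)=\big\langle\,1+\varepsilon\qi,\ (1+\varepsilon\qi)(Fv)\,\big\rangle. \]
As $\varepsilon$ runs from $0$ to $k/a$, the right hand side is an Engel homotopy from $\langle T,Fv\rangle$ to $\SD(a/k,F)$.

\subsubsection{Step IV. Transferring the spin to the base}

Consider now the plane fields
\[ \SD(\mu/k,\,F\,Q_{\mu,a}), \qquad \mu\in[0,a]. \]
Since $Q_{\mu,a}$ is constant along the fibres, Equation (\ref{eq:spin}) gives
\[ (F\,Q_{\mu,a})(m(t))\,R(-at)=F(z(t))\cdot\Big(R(\mu t)\,Q_{\mu,a}(z(t))\,R(-at)\Big). \]
The first factor is $(C-C_0)$--slow, and the second is $C_0$--slow by Proposition \ref{prop:belt}. By Lemma \ref{lem:fast}, all these plane fields are Engel. As $Q_{a,a}=\Id$, they connect $\SD(a/k,F)$ with $\SD(0,F\,Q_{0,a})$.

\subsubsection{Step V. Following the formal homotopy}

We have shown that $\phi_i$ is Engel homotopic to $\SD(0,F_i\,Q_{0,a})$ for $i=0,1$. It remains to connect these two families, and we do so by
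\[ \SD(0,\,F_s\,Q_{0,a}), \qquad s\in[0,1]. \]
Along an orbit $z(t)$ of $Y_0=Z$, the path $F_s(z(t))\cdot\big(Q_{0,a}(z(t))\,R(-at)\big)$ is again the product of a $(C-C_0)$--slow path and a $C_0$--slow path. Lemma \ref{lem:fast} shows that this last homotopy is Engel as well, and the theorem follows. \hfill$\Box$

\end{document}
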